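\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Hv}{\operatorname H_{v,\epsilon}}

\begin{document}

\title[The Lacey--Li Theorem]{A Short Proof of the Lacey--Li Theorem
on the Hilbert Transform on Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hv$ be the truncated Hilbert transform in the directions of a Lipschitz
unit vector field $v$ on the plane. Lacey and Li proved that a weak $L^p$ bound,
with $p<2$, for the Lipschitz Kakeya maximal function of $v$ makes $\Hv$ bounded
in $L^2$ on each frequency annulus, and on all of $L^2$ if $v\in C^{1+\eta}$.
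We give a short proof, of the stronger known form in which $v$ is only Lipschitz.
It uses no wave packet expansion, no size lemma, and neither Carleson's theorem
on Fourier series nor its planar variant. One $TT^*$ inequality, applied twice,
reduces the main estimate to a fact about bounded dyadic martingales and a
covering argument of Vitali type.
\end{abstract}

\maketitle

\section*{Preface}

Two difficulties meet in the Hilbert transform on a planar vector field. The
first is geometric: segments drawn along the field can overlap heavily, as they
do in a Besicovitch set. The second is oscillatory: a uniform $L^2$ bound, even
for smooth fields, implies Carleson's theorem. Lacey and Li \cite{LL} measured
the first difficulty by a maximal function, and showed that an estimate for it
below $L^2$ is enough to overcome the second. Their phase plane analysis takes
two chapters, and builds on the earlier paper \cite{LL06}.

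The proof below starts from textbook facts, and rests on one principle. Suppose
that through each point of a set $X$ there is a segment, in the direction of the
field, on which a given vertically oscillating function has a large average.
If no single line is closely followed by many of these segments, then $X$ is
small. This lets us estimate exceptional sets one fixed line at a time, and on a
fixed line martingale inequalities are available.

\section{Overview of the Principal Result}

Let $v$ map $\R^2$ to the unit circle, with Lipschitz constant $L>0$.
For Schwartz functions $f$, set
\[
\Hv f(z):=\text{p.v.}\int_{-\epsilon}^{\epsilon}f(z-tv(z))\,\frac{dt}t .
\]
Consider a rectangle $R$ of length $\mathsf L(R)$ and width
$\mathsf W(R)\le\mathsf L(R)$, with a unit vector $e$ along its long side.
Let $\mathsf{EX}(R)$ be the arc of length $\mathsf W(R)/\mathsf L(R)$ centered
at $e$. The \emph{Lipschitz Kakeya maximal function}
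$\operatorname M_{v,\delta,\mathsf w}f(z)$ is the supremum of the averages
of $|f|$ over rectangles $R\ni z$ with
\begin{equation}\label{e.rect}
\mathsf L(R)\le\frac1{100L},\qquad
\mathsf w\le\mathsf W(R)\le2\mathsf w,\qquad
|R\cap v^{-1}(\mathsf{EX}(R))|\ge\delta|R| .
\end{equation}
Lacey and Li assume that for some $1<p<2$ and $N\ge0$ this operator has weak
$L^p$ norm $O(\delta^{-N})$, see \cite[Conjecture 1.14]{LL}. We need this only
for indicators:
\begin{equation}\label{e.K}
|\{\operatorname M_{v,\delta,\mathsf w}\ind_F>\lambda\}|
\le C_0(\delta^N\lambda)^{-p}|F|
\end{equation}
for all $F\subset\R^2$, $\lambda>0$, $0<\delta<1$ and $0<\mathsf w<1/(100L)$.

\begin{theorem}\label{t.main}
If $v$ satisfies \eqref{e.K}, then
\[
\|\Hv f\|_2\le C(p,N,C_0)\,\|f\|_2,\qquad 0<\epsilon\le\frac1{300L}.
\]
\end{theorem}

This contains both assertions of the principal result of the memoir,
\cite[Theorem 1.18]{LL}. The first is the same bound for $f$ with frequencies in
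an annulus. The second is a bound $O((1+\log\|v\|_{C^{1+\eta}})^2)$ for general
$f$, with $\epsilon$ a constant multiple of $\|v\|_{C^{1+\eta}}^{-1}\le1/L$.
(In the arXiv text some lengths are printed with $L$ in place of $1/L$. We use
the reading required by dilation invariance.) The weak $L^2$ estimate for the
maximal function, a separate result of the memoir, is neither used nor reproved.

\subsection*{Earlier Work}
The original proof expands the operator in wave packets, sorts these into trees
by size and density, and invokes the $L^s$ estimates, $s>2$, of \cite{LL06}.
Bateman \cite{B} developed this scheme for fields of one variable. Di Plinio,
Guo, Thiele and Zorin-Kranich \cite{DGTZ} showed that Lipschitz regularity
suffices to sum over frequency bands. The improvement from $C^{1+\eta}$ to
Lipschitz is theirs, and Lemma~\ref{l.diag} is an $L^2$ version of their
diagonalization theorem, proved here without beta numbers or outer measures.

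OpenAI \cite{O} has since removed the hypothesis \eqref{e.K}, proving Stein's
conjecture. That argument adds to the wave packet analysis the weak $L^2$
Kakeya estimate, variational inequalities, and an iteration over angular scales.
We do not reprove this stronger result. A preprint of Long \cite{Lo} proves an
$L^2$ bound for Zygmund's maximal function and also treats directional Hilbert
transforms. Its full text was not available to us, so we cannot compare methods.

Closest to our argument is the recent proof of Carleson's theorem by Fragkos and
Krause \cite{FK}. From it we take the grouping of scales by the running maximum
of the averages, and the comparison with a fixed frequency (here, a fixed line)
after logarithmically many scales are discarded. Lemma~\ref{l.mart} is a
martingale counterpart of their Proposition~1. Exceptional sets of this kind go
back to Carleson \cite{C}. The model sum is Petermichl's dyadic shift \cite{P}.
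The proof of Lemma~\ref{l.support} uses the density arguments of \cite{F,LT},
and brings in \eqref{e.K} for the same purpose as \cite{LL}. The new step is
Lemma~\ref{l.TT}, a $TT^*$ argument in the manner of Kolmogorov and Seliverstov,
applied to the exceptional set itself. It replaces the selection of trees by
size in \cite{LL}, and of representative frequencies in \cite{FK}.

\subsection*{Standard Facts}
Besides the $L^s$ bounds, $1<s<\infty$, for the Hardy--Littlewood and strong
maximal functions and for truncated Hilbert transforms on $\R$, we use three
facts.
\begin{itemize}
\item[(a)] For a martingale starting at zero and $1<q<\infty$, the maximal
function and the square function have comparable $L^q$ norms \cite{Bu}.
\item[(b)] If a linear operator satisfies $\|A\ind_F\|_s\lesssim_s|F|^{1/s}$ for
all $s$ in an open subinterval of $(1,\infty)$, then it is bounded on these
$L^s$ \cite[Chapter V]{SW}.
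\item[(c)] The Carleson measure inequality \cite[Chapter II]{S}. Let $a_k\ge0$
be functions on $\R$ with $\sum_{2^{-k}\le|J|}\int_Ja_k\le B|J|$ for all
intervals $J$. If $|\Gamma_k(y')|\le\Gamma(y)$ whenever $|y-y'|\le2^{-k}$, then
$\sum_k\int a_k|\Gamma_k|^2\lesssim B\|\Gamma\|_2^2$.
\end{itemize}
Implied constants may depend on $p,N,C_0$, and on exponents shown as subscripts.

\section{Reduction to a Single Band}

Write $v=(\cos\vartheta,\sin\vartheta)$ with $\vartheta:\R^2\to\R$ continuous,
hence $L$-Lipschitz. Tile the plane by squares $Q$ of side $1/L$. It suffices to
prove $\|\Hv f\|_{L^2(Q)}\lesssim\|f\|_{L^2(2Q)}$. Fix $Q$. After a rotation we
may assume that $\vartheta$ vanishes at its center, so that
$Q\subset\Omega:=\{|\vartheta|<\pi/4\}$. Put $u=\tan\vartheta$ on $\Omega$, and
$u=\operatorname{sgn}\vartheta$ elsewhere. Then $|u|\le1$, and $u$ is
$2L$-Lipschitz on the plane.

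We always write $z=(x,y)$. For an integer $n_0\ge1$, let
$\epsilon'=2^{-n_0}\epsilon$ and
\[
V_tf(z):=f(x+t,\,y+tu(z)),\qquad
Tf:=\int_{\epsilon'<|t|<\epsilon}V_tf\,\frac{dt}t .
\]
For $|t|\le\epsilon$ we have
\begin{equation}\label{e.bilip}
\bigl|\partial_y\bigl(y+tu(x,y)\bigr)-1\bigr|\le2L|t|\le\tfrac14 ,
\end{equation}
so $V_t$ has norm at most $2$ on every $L^s$. On $Q$, a change of variables gives
\[
|\Hv f|\le\lim_{n_0\to\infty}|T(f\ind_{2Q})|
+\int_{\epsilon/2<|t|<\epsilon}|V_t(f\ind_{2Q})|\,\frac{dt}{|t|}.
\]
By Fatou's lemma, it is enough to bound $T$ on $L^2$, uniformly in $n_0$.

Let $\Pi_k$ be the Fourier projection, in the variable $y$, onto
$2^k\le|\xi|<2^{k+1}$. Fix a smooth odd function $\psi\not\equiv0$, supported in
$[-1,1]$ and nonnegative on $[0,1]$, with
$\|\psi\|_1,\|\psi\|_\infty,\|\psi'\|_1\le1$. Its Fourier transform
$-2i\int_0^1\psi(y)\sin(\xi y)\,dy$ does not vanish for $1\le|\xi|\le2$.
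Let $P$ be convolution with $\psi$ in $y$.

\begin{lemma}\label{l.band}
There is $1<p_0<2$, depending only on $p$ and $N$, such that
$\|TP\|_{s\to s}\lesssim_s1$ for $p_0<s<\infty$.
\end{lemma}

\begin{lemma}\label{l.diag}
Let $\Phi:\R\to\R$ be Lipschitz, with $|\Phi'-1|\le\kappa\le\frac14$. If
$f,g\in L^2(\R)$ have finitely many nonzero projections $\Pi_kf$, $\Pi_jg$, then
\[
\Bigl|\sum_{|j-k|\ge2}\langle(\Pi_kf)\circ\Phi,\Pi_jg\rangle\Bigr|
\lesssim\kappa\|f\|_2\|g\|_2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Lemma~\ref{l.band} gives $\|T\Pi_0\|_{2\to2}\lesssim1$. Our assumptions are
invariant under dilations of the plane, so $\|T\Pi_k\|_{2\to2}\lesssim1$ for all
$k$. Take $f,g$ of norm one in $L^2(\R^2)$, with finitely many nonzero
projections, and expand
$\langle Tf,g\rangle=\sum_{j,k}\langle T\Pi_kf,\Pi_jg\rangle$. The terms with
$|j-k|\le1$ contribute $O(1)$, by Cauchy--Schwarz. For the others, apply
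Lemma~\ref{l.diag} with $\Phi(y)=y+tu(x,y)$, for each $x$ and $t$. By
\eqref{e.bilip} they contribute at most a constant times
\[
\int_{|t|<\epsilon}L|t|\int\|f(x+t,\cdot)\|_2\,\|g(x,\cdot)\|_2\,dx\,\frac{dt}{|t|}
\le2L\epsilon\le1.\qedhere
\]
\end{proof}

\section{The Estimate on a Single Band}

We prove Lemma~\ref{l.band}. Off $\Omega$, the operator $T$ is a truncated
Hilbert transform in one of the two directions $(1,\pm1)$. So by (b) it is
enough to fix a Borel set $F$ of finite measure, put $G:=P\ind_F$, and show that
\begin{equation}\label{e.goal}
\|TG\|_{L^s(\Omega)}\lesssim_s|F|^{1/s},\qquad p_0<s<\infty .
\end{equation}
Note that $|G|\le1$, $|\partial_yG|\le1$ and $\|G\|_s\le|F|^{1/s}$.

\subsection*{The Model Sum}
A \emph{line} is an affine function $\ell:\R\to\R$ with slope in $[-1,1]$.
Define the line of the field at $z$, and the average of $G$ on a segment, by
\[
\ell_z(t):=y+(t-x)u(z),\qquad A(I,\ell):=\frac1{|I|}\int_IG(t,\ell(t))\,dt .
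\]
Given $\epsilon/2<h\le\epsilon$ and $0\le\tau<h$, the dyadic intervals of
generation $n\ge0$ are $\tau+2^{-n}h[i,i+1)$, $i\in\mathbb Z$. Let $\mathcal D$
consist of those of generations $0,\dots,n_0$. Let $I_n(x)$ be the interval of
generation $n$ that contains $x$. Put $\rho_n(x)=1$ if it is the left half of
its parent, and $\rho_n(x)=-1$ otherwise. The model sum is
\[
\mathcal C(z):=\sum_{n=1}^{n_0}\rho_{n+1}(x)\bigl(m_n(z)-m_{n-1}(z)\bigr),
\qquad m_n(z):=A(I_n(x),\ell_z).
\]

We recover $TG$ by averaging. Let $\mathsf h$ and $\mathsf k$ vanish off
$[0,1)$, and take on its four quarters the values $(1,1,-1,-1)$ and
$(1,-1,-1,1)$. The function $\gamma(t)=\int\mathsf k(a)\mathsf h(a+t)\,da$ is
odd, is bounded by $1$, vanishes off $[-1,1]$, and has
$\int_0^1\gamma=-\int_0^1\mathsf k(a)\min(a,1-a)\,da=\frac18$.
If $I_{n-1}(x)=[c,c+l)$, the $n$th term of $\mathcal C(z)$ equals
\[
\mathsf k\Bigl(\frac{x-c}l\Bigr)\int V_tG(z)\,
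\mathsf h\Bigl(\frac{x-c+t}l\Bigr)\frac{dt}l ,
\]
and its mean over $\tau$ is $\int V_tG(z)\gamma(t/l)\,dt/l$. Sum in $n$, and
integrate against $dh/h$. The result is $\int V_tG(z)K(t)\,dt$, where
\[
K(t)=\int_{\epsilon'}^{\epsilon}\gamma(t/l)\frac{dl}{l^2}
=\frac1t\int_{|t|/\epsilon}^{|t|/\epsilon'}\gamma .
\]
This differs from $(8t)^{-1}\ind_{\epsilon'<|t|<\epsilon}$ by at most
$\epsilon^{-1}\ind_{|t|\le\epsilon}+(\epsilon')^{-1}\ind_{|t|\le\epsilon'}$, a
function of integral $4$. Since the $V_t$ are bounded, it suffices to prove
\eqref{e.goal} with $\mathcal C$ in place of $TG$, for a fixed grid.

\subsection*{Definitions and Principal Lemmas}
Let $\mu_n(z):=\max_{0\le j\le n}|m_j(z)|\le1$. For
$\sigma\in\{\frac12,\frac14,\dots\}$, the indices $0\le n\le n_0$ with
$\sigma<\mu_n(z)\le2\sigma$ form an interval $B_\sigma(z)$, possibly empty. Let
$\mathcal C_\sigma(z)$ be the sum of the terms of $\mathcal C(z)$ with
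$n\in B_\sigma(z)$. Terms with $\mu_n(z)=0$ vanish, so
$\mathcal C=\sum_\sigma\mathcal C_\sigma$. Moreover $\mathcal C_\sigma$ vanishes
off
\[
U_\sigma:=\{\mu_{n_0}>\sigma\}.
\]
The first lemma says that $\mathcal C_\sigma$ is rarely much larger than
$\sigma$. The second bounds its support, and is the only place where
\eqref{e.K} is used.

\begin{lemma}\label{l.tail}
For $q\ge2$ and $\Lambda\ge1$, we have
$|\{|\mathcal C_\sigma|>\Lambda\sigma\}|\lesssim_q\Lambda^{-q}\sigma^{-4}|F|$.
\end{lemma}

\begin{lemma}\label{l.support}
We have $|U_\sigma\cap\Omega|\lesssim\sigma^{-p_0}|F|$, where
$p_0=2-\frac{2-p}{1+(2N+3)p}$.
\end{lemma}

Let us deduce \eqref{e.goal}. Take $q>\max(s,2)$, and integrate the distribution
function of $\mathcal C_\sigma$, using Lemma~\ref{l.support} for
$\Lambda\le\sigma^{-4/q}$ and Lemma~\ref{l.tail} for larger $\Lambda$. We get
\[
\int_\Omega|\mathcal C_\sigma|^s\lesssim_{s,q}\sigma^{s-4s/q-p_0}|F| .
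\]
If $s>p_0$ and $q$ is large, the exponent is positive, and the norms can be
summed over $\sigma$.

Both lemmas come from one orthogonality estimate. Fix $\sigma$. For
$z\in U_\sigma$ put $I_z:=I_a(x)$, where $a$ is the least index with
$|m_a(z)|>\sigma$. Write $d_I(\ell,\tilde\ell):=\sup_I|\ell-\tilde\ell|$.
For $X\subset U_\sigma$, $J\in\mathcal D$ and a line $\ell$, set
\[
X(J,\ell,r):=\{z\in X:\ I_z\subset J,\ d_{I_z}(\ell_z,\ell)\le r\}.
\]

\begin{lemma}\label{l.TT}
Let $X\subset U_\sigma$ be bounded and measurable, and let $r\ge8$. If
$|X(J,\ell,r)|\le\alpha|J|$ for all $J\in\mathcal D$ and all lines $\ell$, then
\[
|X|\lesssim(\alpha+r^{-1})\,\sigma^{-2}|F| .
\]
\end{lemma}

Points of $X(J,\ell,r)$ have $x\in J$ and $|y-\ell(x)|\le r$. So $\alpha=2r$ is
always allowed, and taking $r=8$ gives
\begin{equation}\label{e.weak2}
|U_\sigma|\lesssim\sigma^{-2}|F| .
\end{equation}

For Lemma~\ref{l.tail} we also need an estimate on a single line. Let $g=(g_n)$
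be a real dyadic martingale on $J\in\mathcal D$, with $n$ running from the
generation of $J$ to $n_0$. Put $d_n=g_n-g_{n-1}$, and
\[
\Osc_\lambda g(x):=\max\Bigl|\sum_{a<n\le b}\rho_{n+1}(x)d_n(x)\Bigr| .
\]
The maximum is over those $a\le b$ for which $|g_n(x)|\le\lambda$ for all
$a\le n\le b$. It is zero if there are none.

\begin{lemma}\label{l.mart}
If $|g_n|\le1$ for all $n$, then
$\int_J(\Osc_\lambda g)^q\lesssim_q\lambda^{q-2}|J|$ for $0<\lambda\le2$ and
$q\ge2$.
\end{lemma}

\section{Proofs of the Lemmata}

\subsection*{Proof of Lemma~\ref{l.TT}}
Let $\varphi_z(t,y'):=|I_z|^{-1}\ind_{I_z}(t)\psi(\ell_z(t)-y')$, so that
$\langle\ind_F,\varphi_z\rangle=A(I_z,\ell_z)$ exceeds $\sigma$ in absolute
value. With a suitable choice of signs,
\[
\sigma^2|X|^2\le|F|\,\Bigl\|\int_X\pm\varphi_z\,dz\Bigr\|_2^2
\le2|F|\int_X\int_{\{z\in X:\,I_z\subset I_{z'}\}}
|\langle\varphi_z,\varphi_{z'}\rangle|\,dz\,dz' .
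\]
We show that the inner integral is $O(\alpha+r^{-1})$. Fix $z'$, and write
$J=I_{z'}$, $\ell=\ell_{z'}$. The function
$a\mapsto\int\psi(a+y)\psi(y)\,dy$ has mean zero and is supported in $[-2,2]$.
It is therefore the derivative of a smooth function $\Theta$ supported in
$[-2,2]$. For $I_z\subset J$,
\[
|\langle\varphi_z,\varphi_{z'}\rangle|=\frac{\omega(z)}{|J|},\qquad
\omega(z):=\frac1{|I_z|}\Bigl|\int_{I_z}\Theta'\bigl(\ell_z(t)-\ell(t)\bigr)\,dt\Bigr| .
\]
As $\omega\lesssim1$, the points of $X(J,\ell,r)$ contribute $O(\alpha)$.

Consider any other point $z$ of the inner integral with $\omega(z)\ne0$. Let
$D(z)$ be the absolute difference of the slopes of $\ell_z$ and $\ell$.
Evaluating the integral that defines $\omega$, we find that
\begin{equation}\label{e.end}
\omega(z)\lesssim\frac1{2+|I_z|D(z)},\qquad
|\ell_z-\ell|\le2\ \text{ at an endpoint of }I_z .
\end{equation}
(If $D(z)=0$ the integrand is constant, and both claims are clear.) Hence
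$r<d_{I_z}(\ell_z,\ell)\le2+|I_z|D(z)$. Now put $D_0(x):=D(x,\ell(x))$, which
does not depend on $y$. Since $u$ is $2L$-Lipschitz and $|I_z|\le\epsilon$,
\[
|I_z|\,|D(z)-D_0(x)|\le2L\epsilon\,|y-\ell(x)|\le\tfrac12\bigl(2+|I_z|D(z)\bigr).
\]
So $2+|I_z|D(z)$ and $2+|I_z|D_0(x)$ agree within a factor $2$. It follows that
\[
|I_z|D_0(x)>\frac r2-2\ge\frac r4,\qquad \omega(z)\lesssim\frac1{|I_z|D_0(x)} .
\]
Fix $x\in J$ and an interval $I\ni x$ of $\mathcal D$. By \eqref{e.bilip}, the
endpoint condition in \eqref{e.end} confines the $y$ with $I_z=I$ to a set of
measure $O(1)$. The integral of $\omega$ in $y$, over the points under
consideration, is thus at most a constant times
\[
\sum_{I\ni x:\ |I|D_0(x)>r/4}\frac1{|I|D_0(x)}\le\frac8r .
\]
Averaging over $x\in J$ finishes the proof. \qed

\subsection*{Proof of Lemma~\ref{l.mart}}
Define stopping times, with value $\infty$ if they do not occur. Let $a_1$ be
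the first $n$ with $|g_n|\le\lambda$, let $b_i$ be the first $n>a_i$ with
$|g_n|>2\lambda$, and let $a_{i+1}$ be the first $n>b_i$ with
$|g_n|\le\lambda$. By orthogonality of martingale differences,
\[
\lambda^2\sum_i|\{b_i<\infty\}|
\le\sum_i\Bigl\|\sum_{a_i<n\le b_i}d_n\Bigr\|_2^2\le\sum_n\|d_n\|_2^2\le|J| .
\]
Hence $\sum_i|\{a_i<\infty\}|\lesssim\lambda^{-2}|J|$.

Let $e^i_n=d_n$ if $a_i<n\le b_i$ and $|d_n|\le4\lambda$, and let $e_n^i=0$
otherwise. These are martingale differences, because $|d_n|$ is constant on
intervals of generation $n-1$. For $a_i<n<b_i$ the condition $|d_n|\le4\lambda$
is automatic. So the partial sums of $\sum_ne^i_n$ are bounded by $7\lambda$,
and they vanish where $a_i=\infty$. The martingale $\sum_n\rho_{n+1}e_n^i$ has
the same square function. By (a), its maximal function $Z_i$ satisfies
$\int Z_i^q\lesssim_q\lambda^q|\{a_i<\infty\}|$.

Any range $[a,b]$ allowed in the definition of $\Osc_\lambda g(x)$ lies in a
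single $[a_i,b_i)$. Therefore $(\Osc_\lambda g)^q\le\sum_i(2Z_i)^q$, and we
integrate. \qed

\subsection*{Proof of Lemma~\ref{l.tail}}
Put $r=8\Lambda^q$ and $j=\lceil\log_2(2r/\sigma)\rceil$. If $\Lambda<8j+14$,
then $\Lambda\lesssim_q\log(1/\sigma)$, so $\Lambda^q\lesssim_q\sigma^{-2}$, and
\eqref{e.weak2} gives the claim. Assume that $\Lambda\ge8j+14$, and let $X$ be a
bounded measurable subset of $\{|\mathcal C_\sigma|>\Lambda\sigma\}$. We check
the hypothesis of Lemma~\ref{l.TT}.

Fix $J$ and $\ell$. For each constant $c$, the averages
$g^c_n(x):=A(I_n(x),\ell+c)$ form a martingale on $J$, bounded by $1$. Let
$z\in X(J,\ell,r)$, and write $B_\sigma(z)=[a,b]$, so that $I_z=I_a(x)$. Take
$c=y-\ell(x)\in[-r,r]$. The lines $\ell_z$ and $\ell+c$ agree at $x$, and their
slopes differ by at most $2r/|I_a(x)|$. As $|\partial_yG|\le1$,
\[
|m_n(z)-g_n^c(x)|\le2r\,2^{a-n}\le\sigma2^{a+j-n},\qquad n\ge a .
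\]
In particular $|g^c_n(x)|\le3\sigma$ for $a+j\le n\le b$. The terms of
$\mathcal C_\sigma(z)$ with $n\le a+j$ number at most $j+1$, and each is at most
$4\sigma$ in size. In the remaining terms we replace $m_n(z)$ by $g_n^c(x)$,
at a total cost of at most $3\sigma$. Thus
\[
\Lambda\sigma<|\mathcal C_\sigma(z)|\le(4j+7)\sigma+\Osc_{3\sigma}g^c(x),
\]
and so $\Osc_{3\sigma}g^c(x)>\Lambda\sigma/2$. The map $(x,y)\mapsto(x,c)$
preserves area. By Lemma~\ref{l.mart}, with exponent $2q$,
\[
|X(J,\ell,r)|\le\int_{-r}^r|\{x\in J:\Osc_{3\sigma}g^c(x)>\Lambda\sigma/2\}|\,dc
\lesssim_q r\Lambda^{-2q}\sigma^{-2}|J| .
\]
Lemma~\ref{l.TT} applies with $\alpha+r^{-1}\lesssim_q\Lambda^{-q}\sigma^{-2}$,
which is the claim. \qed

\subsection*{Proof of Lemma~\ref{l.support}}
Let $X\subset U_\sigma\cap\Omega$ be bounded and measurable, and let $r\ge8$.
We prove that
\begin{equation}\label{e.two}
|X|\lesssim\bigl(r^{-1}\sigma^{-2}+r^{(2N+3)p}\sigma^{-p}\bigr)|F| .
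\end{equation}
The lemma follows on taking $r=8\sigma^{p_0-2}$.

\subsubsection*{The selection}
For $J\in\mathcal D$ and a line $\ell$, put
\[
E(J,\ell):=\{z\in X:\ x\in J,\ d_J(\ell_z,\ell)\le r\},
\]
and call $(J,\ell)$ \emph{dense} if $|E(J,\ell)|\ge|J|/r$. Choose dense pairs
$(J_i,\ell_i)$ one after another, each time taking $J_i$ as long as possible
subject to the sets $E(J_i,\ell_i)$ being disjoint. Then
\begin{equation}\label{e.pack}
\sum_i|J_i|\le r|X| ,
\end{equation}
so the process stops. If $(J,\ell)$ is dense, $E(J,\ell)$ meets some
$E(J_i,\ell_i)$ with $|J_i|\ge|J|$. Then $J\subset J_i$ and
$d_J(\ell,\ell_i)\le2r$, whence
\[
X(J,\ell,r)\subset X_i:=X(J_i,\ell_i,3r).
\]
Set $Y:=X\setminus\bigcup_iX_i$. Thus $Y(J,\ell,r)$ is empty whenever $(J,\ell)$
is dense.

\subsubsection*{The set $Y$}
Suppose that $Y(J,\ell,r)$ is not empty. Partition $J$ into the maximal dyadic
intervals $I$ that contain none of the $I_z$, $z\in Y(J,\ell,r)$. These have
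generation at most $n_0+1$. The parent $\hat I\subset J$ of such an $I$ does
contain one of the $I_z$. So $Y(\hat I,\ell,r)$ is not empty, and
$(\hat I,\ell)$ is not dense. On the other hand, if $z\in Y(J,\ell,r)$ and
$x\in I$, then $I_z\supset\hat I$, and so $z\in E(\hat I,\ell)$. Therefore
\[
|Y(J,\ell,r)|\le\sum_I|\hat I|/r=2|J|/r ,
\]
and Lemma~\ref{l.TT} gives $|Y|\lesssim r^{-1}\sigma^{-2}|F|$.

\subsubsection*{The sets $X_i$}
The parallelogram $R_i:=\{x\in J_i,\ |y-\ell_i(x)|\le4r\}$ has area $8r|J_i|$.
It contains $X_i$, $E(J_i,\ell_i)$, and the support of $\varphi_z$ for each
$z\in X_i$. For these $z$ we thus have
$\sigma|I_z|\le|F\cap R_i\cap(I_z\times\R)|$. Sum over the maximal $I_z$, and
note that vertical sections of $X_i$ have measure at most $6r$. This gives
\[
|X_i|\le6r\sigma^{-1}|F\cap R_i| .
\]
Put $\lambda=\sigma/(100r^3)$. By \eqref{e.pack}, the $X_i$ for which
$|F\cap R_i|\le\lambda|R_i|$ have total measure at most
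$48r^3\lambda\sigma^{-1}|X|\le|X|/2$. This is absorbed into the left side of
\eqref{e.two}.

It remains to estimate the union of the $R_i$ with $|F\cap R_i|>\lambda|R_i|$.
If $|J_i|\le10r$, then $R_i$ lies in an axis parallel rectangle of area
$18r|J_i|$, so the strong maximal function of $\ind_F$ exceeds $\lambda/3$ on
$R_i$. These $R_i$ cover a set of measure $O(\lambda^{-p}|F|)$.

If $|J_i|>10r$, then $R_i$ lies in the concentric rectangle $R$ of length
$3|J_i|$ and width $\mathsf w=20r$, directed along $\ell_i$ to the right. Here
$\mathsf w<\mathsf L(R)\le3\epsilon\le1/(100L)$. For $z\in E(J_i,\ell_i)$, the
slopes of $\ell_z$ and $\ell_i$ differ by at most $2r/|J_i|$. Since
$z\in\Omega$, the angle between $v(z)$ and the direction of $R$ is no larger,
and so $v(z)\in\mathsf{EX}(R)$. Hence $R$ satisfies \eqref{e.rect} with
$\delta=1/(60r^2)$, and
$\operatorname M_{v,\delta,\mathsf w}\ind_F>\lambda/10$ on $R_i$. By
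\eqref{e.K}, these $R_i$ cover a set of measure
$O(r^{2Np}\lambda^{-p}|F|)$. This proves \eqref{e.two}. \qed

\begin{remark}
Using \eqref{e.weak2} instead of Lemma~\ref{l.support}, we get
$\|TP\|_{s\to s}\lesssim_s1$ for $2<s<\infty$ without assuming \eqref{e.K}. For
Lipschitz fields, the kind of estimate that \cite{LL} imports from \cite{LL06}
is thus a by-product of the argument.
\end{remark}

\section{Almost Orthogonality Between Bands}

We prove Lemma~\ref{l.diag}. Write $Uf=f\circ\Phi$, an operator of norm at most
$2$ on $L^2(\R)$.

\subsection*{The Terms with $j\ge k+2$}
Let $W=\Pi_jU\Pi_k$. By the chain rule,
\[
(Wf)'=W(\Pi_kf)'+\Pi_j\bigl[(\Phi'-1)\,U(\Pi_kf)'\bigr].
\]
Since $\|(Wf)'\|_2\ge2^j\|Wf\|_2$, we get $2^j\|W\|\le2^{k+1}(\|W\|+2\kappa)$.
Therefore
\begin{equation}\label{e.upper}
\|\Pi_jU\Pi_k\|\le8\kappa\,2^{k-j},\qquad j\ge k+2 .
\end{equation}
By Cauchy--Schwarz these terms sum to $O(\kappa\|f\|_2\|g\|_2)$. Only
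$\kappa\le\frac12$ was needed here.

\subsection*{The Terms with $j\le k-2$}
Let $\Psi=\Phi^{-1}$, and write $\Psi'=1+b$, so that $|b|\le2\kappa$. With
$g_k:=\sum_{j\le k-2}\Pi_jg$, a change of variables turns the sum of these terms
into
\[
\sum_k\langle\Pi_kf,\,g_k\circ\Psi\rangle
+\sum_k\langle\Pi_kf,\,b\cdot(g_k\circ\Psi)\rangle .
\]
The first sum is controlled by \eqref{e.upper}, applied to $\Psi$. The second is
a paraproduct. Let $\phi$ be a centered Gaussian of integral one, and put
$\phi_k=2^k\phi(2^k\cdot)$, $\psi_k=2^k\psi(2^k\cdot)$. By Plancherel,
\begin{equation}\label{e.planch}
\sum_k\|g_k-\phi_k*g\|_2^2+\sum_k2^{-2k}\|(\phi_k*g)'\|_2^2\lesssim\|g\|_2^2 .
\end{equation}
So we may replace $g_k\circ\Psi$ by $\Gamma_k:=(\phi_k*g)\circ\Psi$. Since
$|\widehat{\psi_k}|\gtrsim1$ on the $k$th band, it is then enough to prove
\[
\sum_k\|\psi_k*(b\Gamma_k)\|_2^2\lesssim\kappa^2\|g\|_2^2 .
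\]
We have
\[
\psi_k*(b\Gamma_k)(y)=\Gamma_k(y)\,(\psi_k*b)(y)
+\int\psi_k(t)b(y-t)\bigl(\Gamma_k(y-t)-\Gamma_k(y)\bigr)\,dt .
\]
The integral has $L^2$ norm $O(\kappa2^{-k}\|\Gamma_k'\|_2)$, and
\eqref{e.planch} bounds the sum of the squares of these norms. To the first term
we apply (c). For any interval $J$, Plancherel gives
\[
\sum_{2^{-k}\le|J|}\int_J|\psi_k*b|^2
\le\sum_k\|\psi_k*(b\ind_{3J})\|_2^2\lesssim\kappa^2|J| .
\]
Also $|\Gamma_k(y')|\lesssim(Mg)(\Psi(y))$ when $|y-y'|\le2^{-k}$, where $M$ is
the Hardy--Littlewood maximal function. Hence
\[
\sum_k\int|\psi_k*b|^2|\Gamma_k|^2\lesssim\kappa^2\|(Mg)\circ\Psi\|_2^2
\lesssim\kappa^2\|g\|_2^2 .
\]
This completes the proof of Lemma~\ref{l.diag}, and of Theorem~\ref{t.main}. \qed

\end{document}
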